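\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
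\newcommand{\rr}{\mathbf{r}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}

\title[An affine model for partition complexes]
{An affine model for the Bredon homology of partition complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n=p^km$ with $m$ prime to $p$. We show that, up to suspension and
$p$-local equivalence on the fixed points of $p$-subgroups, the partition
complex is induced from an explicit space with an action of
$\Aff_k(\F_p)\times\Sigma_m$. This gives a formula for its Bredon homology
and cohomology in terms of the Steinberg module, without the centralizer and
involution conditions of Arone, Dwyer, and Lesh.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $\Pcal_n$ be the nerve of the poset of partitions of
$\n=\{1,\dots,n\}$ other than the finest and the coarsest. This paper
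concerns the $\Sigma_n$-equivariant Bredon homology and cohomology of the
unreduced suspension $\Pcal_n^\diamond$. Fix a prime $p$ and put
$R=\mathbb{Z}_{(p)}$. All Mackey functors will take values in $R$-modules.

Arone, Dwyer, and Lesh \cite[Theorem 1.1, Corollary 1.2]{ADL} computed these
groups for Mackey functors $M$ that satisfy three conditions. In the last two,
$D$ ranges over the elementary abelian $p$-subgroups of $\Sigma_n$ whose
action on $\n$ is free but not transitive.
\begin{itemize}
\item[(P)] $M$ is projective relative to $p$-subgroups.
\item[(C)] Elements of $C_{\Sigma_n}(D)$ that lie in the identity component of
$C_{\GL_n\mathbb{R}}(D)$ act trivially on $M(\Sigma_n/D)$.
\item[(I)] If $p$ is odd, odd involutions in $C_{\Sigma_n}(D)$ act on
$M(\Sigma_n/D)$ as $-1$.
\end{itemize}
They found that the reduced groups vanish unless $n=p^k$. In that case they
are computed by a map to $\Pcal_n^\diamond$ from a space induced from the Tits
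building $B_k$ of $\GL_k=\GL_k(\F_p)$. Conditions (C) and (I) are modelled on
coefficients that come from odd spheres, and they are restrictive. For
instance, the constant Mackey functor fails (I) when $p$ is odd, and
$T\mapsto R[T]$ fails (C) when $n\ge3$. Our goal is to remove the conditions.

We first describe the spaces in the answer. Write $n=p^km$ with $p\nmid m$,
let $\Delta=\Delta_k=\F_p^k$, and identify $\n$ with $\Delta\times\m$. With
$\Aff_k=\Delta\rtimes\GL_k$, put
\[
L=\Aff_k\times\Sigma_m\subseteq\Sigma_n,
\qquad \Lbar=L/\Delta=\GL_k\times\Sigma_m .
\]
A subspace $U\subseteq\Delta$ and a partition $\pi$ of $\m$ determine a
partition of $\n$ into the sets $(x+U)\times I$ with $I\in\pi$. Let
$B=B_{k,m}\subseteq\Pcal_n$ be the subposet of partitions of this form. The
only reduced homology group of $B^\diamond$ is $\St_k\otimes\Lambda_m$, in
degree $k+m-2$. Here
\[
\St_k=\tH_{k-1}(B_k^\diamond;R),\qquad
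\Lambda_m=\tH_{m-2}(\Pcal_m^\diamond;R),\qquad \St_0=\Lambda_1=R .
\]

The new ingredient is a second poset. A \emph{box} is a subset
$A\times I\subseteq\Delta\times\m$, where $A$ is a coset of a subspace and $I$
is nonempty. Let $\Ncal=\Ncal_{k,m}$ be the poset of nonempty subsets of
$\Delta\times\m$ that are \emph{not} boxes. For $m=1$, these are the subsets
of $\F_p^k$ that are not affine subspaces. The group $L$ acts on $\Ncal$, and
so $\Lbar$ acts on the $\Delta$-equivariant Bredon homology of $\Ncal$. Define
\[
X_n={\Sigma_n}_+\wedge_L\left(E\Lbar_+\wedge B^\diamond\wedge
\Ncal^\diamond\right),\qquad
X_n'={\Sigma_n}_+\wedge_L\left(E\Lbar_+\wedge B^\diamond\right).
\]
The two cone points of $\Ncal^\diamond$ give an inclusion $X_n'\subseteq X_n$,
and $B\subseteq\Pcal_n$ gives a map $\alpha\colon X_n'\to\Pcal_n^\diamond$.
When $n=p^k$, the map $\alpha$ is the one studied in \cite{ADL}.

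\begin{theorem}\label{thm:main}
Let $M$ be a Mackey functor for $\Sigma_n$ that satisfies \textup{(P)}. There
are isomorphisms, natural in $M$,
\begin{align*}
\tH_i^{\Sigma_n}(\Pcal_n^\diamond;M)&\cong
(\St_k\otimes\Lambda_m)\otimes_{\Lbar}
\tH^{\Delta}_{i-k-m+2}(\Ncal^\diamond;M),\\
\tH^i_{\Sigma_n}(\Pcal_n^\diamond;M)&\cong
\Hom_{\Lbar}\left(\St_k\otimes\Lambda_m,\,
\tH_{\Delta}^{i-k-m+2}(\Ncal^\diamond;M)\right).
\end{align*}
The map $\alpha$ induces an isomorphism on Bredon homology if and only if
$(\St_k\otimes\Lambda_m)\otimes_{\Lbar}H_*^\Delta(\Ncal;M)=0$, and on Bredon
cohomology if and only if
$\Hom_{\Lbar}(\St_k\otimes\Lambda_m,H^*_\Delta(\Ncal;M))=0$.
\end{theorem}

Thus, for every $n$, the calculation reduces to one for a single elementary
abelian group. The theorem follows from a statement about spaces. Call an
equivariant pointed map a \emph{$p$-equivalence} if it induces an isomorphism
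on the $R$-homology of the fixed points of every $p$-subgroup, including the
trivial one. Let $S^2_{(p)}$ be the $p$-local $2$-sphere, with trivial action.

\begin{theorem}\label{thm:space}
The map $S^2\wedge X_n'\to S^2_{(p)}\wedge\Pcal_n^\diamond$ induced by
$\alpha$ extends to a $p$-equivalence of $\Sigma_n$-spaces
\[
f\colon S^2\wedge X_n\longrightarrow S^2_{(p)}\wedge\Pcal_n^\diamond .
\]
\end{theorem}

The extension is built by obstruction theory and is not canonical.

\begin{example}
Let $n=4$ and $p=2$. Then $\Ncal$ consists of the four subsets of size three,
which $\Delta$ permutes freely. By Theorem~\ref{thm:main},
$\tH_*^{\Sigma_4}(\Pcal_4^\diamond;M)$ is the homology of
\[
\St_2\otimes_{\GL_2}M(\Sigma_4/1)\longrightarrow
\St_2\otimes_{\GL_2}M(\Sigma_4/\Delta),
\]
placed in degrees $2$ and $1$. Condition (C) forces the first term to vanish.
\end{example}

If we keep (C) and drop only (I), the answer is a short explicit complex. For
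$0\le j\le k$, let $D_j\subseteq\Delta$ be spanned by the first $j$ basis
vectors, and let $M_j^+\subseteq M(\Sigma_n/D_j)$ be the submodule fixed by
$C_{\Sigma_n}(D_j)$.

\begin{corollary}\label{cor:even}
Let $p$ be odd, and let $M$ satisfy \textup{(P)} and \textup{(C)}. If $n$ is
neither $p^k$ nor $2p^k$, the reduced Bredon homology and cohomology of
$\Pcal_n^\diamond$ vanish. Otherwise $\tH_*^{\Sigma_n}(\Pcal_n^\diamond;M)$ is
the homology of the complex
\[
M_0^+\longrightarrow\St_1\otimes_{\GL_1}M_1^+\longrightarrow\cdots
\longrightarrow\St_k\otimes_{\GL_k}M_k^+ ,
\]
with $\St_j\otimes_{\GL_j}M_j^+$ in degree $2k-j+m-2$. The differentials are
induced by the inclusions $\St_j\to\St_{j+1}$ and the projections
$\Sigma_n/D_j\to\Sigma_n/D_{j+1}$.
\end{corollary}

Condition (I) makes $M_j^+$ vanish unless $D_j$ is transitive, which explains
the form of the answer in \cite{ADL}. The proof of the corollary recovers that
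answer at $p=2$ as well.

Finally, we remove (P). A group is \emph{$p$-perfect} if it has no nontrivial
$p$-group quotient. By Th\'evenaz and Webb \cite[\S9 and Theorem 10.1]{TW},
every Mackey functor for a finite group $G$ splits as
\begin{equation}\label{eq:TW}
M(T)\cong\bigoplus_J M_J(T^J).
\end{equation}
Here $J$ runs over the conjugacy classes of $p$-perfect subgroups, and $M_J$
is a Mackey functor for $N_G(J)/J$ that satisfies (P).

\begin{theorem}\label{thm:all}
Let $M$ be any Mackey functor for $\Sigma_n$. Then
$\tH_i^{\Sigma_n}(\Pcal_n^\diamond;M)$ is the direct sum of
$\tH_i^{\Sigma_n}(\Pcal_n^\diamond;M_1)$, which is given by
Theorem~\ref{thm:main}, and the groups
\[
(\St_a\otimes\Lambda_b)\otimes_{\GL_a\times\Sigma_b}
\tH_{i-a-b+1}^{W_J\times\Delta_a}
\left((\Pcal_d^\diamond)^J\wedge\Ncal_{a,b}^\diamond;\,M_J\right).
\]
There is one such group for each divisor $d>1$ of $n$ and each conjugacy class
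of transitive $p$-perfect subgroups $J\subseteq\Sigma_d$, embedded diagonally
in $\Sigma_n$. We have written $n/d=p^ab$ with $p\nmid b$, and
$W_J=N_{\Sigma_d}(J)/J$. The same holds for cohomology, with $\Hom$ in place
of the tensor product.
\end{theorem}

The posets $\Pcal_d^J$ are intervals in subgroup lattices, and we do not
compute them. Remark~\ref{rem:sharp} shows that they must enter any answer
valid for all $M$, and that Theorem~\ref{thm:main} is false without (P).

\subsubsection*{Applications}
Theorem~\ref{thm:space} is informative even for the trivial subgroup. It shows
that the $p$-local Lie representation of $\Sigma_n$ is induced from $L$, which
settles a question of Bryant, Danz, Erdmann, and M\"uller \cite{BDEM} about
the nature of its vertices and sources. It also gives a Steinberg summand
description of the $p^k$-th layer of the Goodwillie tower of the identity at
an arbitrary space. For odd spheres, a description of this kind is due to
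Arone and Dwyer \cite{AD}.

\subsubsection*{Connection with other work}
The starting point is the knowledge of the fixed point spaces of $\Pcal_n$,
which is due to \cite{ADL} and to Arone and Brantner \cite{AB}. Given
Theorem~\ref{thm:space}, the passage to Theorem~\ref{thm:all} uses only
\cite{AB} and \cite{TW}. The appearance of $2p^k$ in Corollary~\ref{cor:even}
is familiar for coefficients that come from even spheres, where it follows
from sequences of EHP type; see \cite{AB}. We know of no earlier result for
general Mackey functors that dispenses with (C) or (I).

Correcting a map by one that factors through a projective module is a device
that goes back to Swan \cite{Swan}; for its use one isotropy type at a time,
see \cite{tD,HPY}. Complexes whose fixed points each have homology in a single
degree appear as Moore $G$-spaces in \cite{Yalcin} and as endosplit
resolutions in \cite{Rickard,Miller}. That circle of ideas suggested that
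$\Pcal_n$ should be determined by characters. Our contribution is the model
$X_n$ and its comparison with $\Pcal_n$.
\medskip

Here is an outline of the proof of Theorem~\ref{thm:space}. Up to conjugacy,
the $D_j$ are the only $p$-subgroups whose fixed points on $\Pcal_n^\diamond$
or $X_n$ are not contractible. For each $j$, the two fixed point spaces have
homology in the same single degree, and the two homology modules have the same
Brauer character. We extend $\alpha$ by downward induction on $j$. At each
stage the obstructions vanish for dimensional reasons, and any extension is an
isomorphism on homology modulo projective modules. Equality of characters then
allows us to correct it to an isomorphism.

\subsubsection*{Organization}
Section~\ref{sec:background} contains two general lemmas.
Sections~\ref{sec:fixedP} and~\ref{sec:fixedX} study the fixed points of
$\Pcal_n$ and $X_n$, and Section~\ref{sec:construct} proves
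Theorem~\ref{thm:space}. Theorems~\ref{thm:main} and~\ref{thm:all} are deduced
in Section~\ref{sec:results}, and Corollary~\ref{cor:even} in
Section~\ref{sec:centralizer}. The applications are in
Section~\ref{sec:examples}.

\subsubsection*{Notation and Terminology}
We identify a poset with the realization of its nerve. An unreduced suspension
is based at one of its cone points, so $\emptyset^\diamond=S^0$. Homology and
cellular chains $\tC_*$ have coefficients in $R$ unless others are shown. We
write $\otimes_\Gamma$ for the $\Gamma$-coinvariants of a tensor product over
$R$, and $C[t]$ for a complex shifted up by $t$. An element is
\emph{$p$-regular} if its order is prime to $p$. From
Section~\ref{sec:fixedP} on, $G=\Sigma_n$.

\section{Bredon homology and $p$-equivalences}\label{sec:background}

In this section $G$ is any finite group. If $X$ is a pointed $G$-CW complex,
then $G/H\mapsto\tC_*(X^H)$ is a complex of projective functors on the orbit
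category. Tensoring it with the covariant part of $M$ gives the reduced Bredon
chains, and mapping it to the contravariant part gives the cochains.

For $H\subseteq G$, we also write $M$ for the restricted Mackey functor
$T\mapsto M(G\times_HT)$, so that $\tH_*^H(X;M)=\tH_*^G(G_+\wedge_HX;M)$. If
$X$ is acted on by a subgroup of $G$ that contains $H$ as a normal subgroup,
the quotient group acts on this homology through
$\ell[g,x]=[g\ell^{-1},\ell x]$. Condition (P) says that $M$ is a summand of
$M(G/P\times-)$ for a Sylow $p$-subgroup $P$, and it is inherited by
restrictions. The next lemma is a variant of \cite[Proposition 4.6]{ADL}.

\begin{lemma}\label{lem:invariance}
If $M$ satisfies \textup{(P)}, then a $p$-equivalence induces isomorphisms on
Bredon homology and cohomology with coefficients in $M$.
\end{lemma}

\begin{proof}
By (P), the $G$-equivariant groups are natural retracts of the $P$-equivariant
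ones. Over the orbit category of $P$, a $p$-equivalence induces a
quasi-isomorphism of bounded below complexes of projectives. This is a chain
homotopy equivalence.
\end{proof}

The following lemma supplies the correction step in our induction.

\begin{lemma}\label{lem:correct}
Let $W$ be a finite group with Sylow $p$-subgroup $P$, and let
$\phi\colon U\to V$ be a map of $RW$-modules that are finitely generated and
free over $R$. Assume that
\begin{enumerate}
\item each $p$-regular element of $W$ has the same trace on $U$ and $V$, and
\item $\phi$ induces isomorphisms $H_t(P;U/p)\to H_t(P;V/p)$ for all large
$t$.
\end{enumerate}
Then there is an $R$-linear map $\psi\colon U\to V$ such that
$\phi+\sum_{w\in W}w\psi w^{-1}$ is an isomorphism. If some element of order
$p$ acts trivially on $U$, then $\phi$ is already an isomorphism.
\end{lemma}

\begin{proof}
Let $\bar\phi$ be the reduction of $\phi$ modulo $p$. Extend it to a
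surjection onto $V/p$ by adding a finitely generated projective
$\F_pW$-module to $U/p$. By (2), the kernel has no $P$-homology in large
degrees. It is therefore free over $\F_pP$, and so projective over $\F_pW$.
Hence $\bar\phi$ is an isomorphism in the stable module category.

Write $U/p=U_0\oplus U_1$ and $V/p=V_0\oplus V_1$, where $U_1,V_1$ are
projective and $U_0,V_0$ have no nonzero projective summand. The component
$\phi_0\colon U_0\to V_0$ is a stable isomorphism between modules without
projective summands, so it is an isomorphism. By (1), the projective modules
$U_1$ and $V_1$ now have the same Brauer character, so there is an isomorphism
$\theta\colon U_1\to V_1$. The difference $(\phi_0\oplus\theta)-\bar\phi$
factors through a projective module. By Higman's criterion it equals
$\sum_w w\bar\psi w^{-1}$ for some linear map $\bar\psi$. Any $R$-linear lift
$\psi$ of $\bar\psi$ has the required property, by Nakayama's lemma.

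If an element of order $p$ acts trivially on $U$, then $U_1=0$. Hence $V_1=0$
and $\bar\phi=\phi_0$.
\end{proof}

\section{Fixed point spaces of the partition complex}\label{sec:fixedP}

This section recalls known results in the form that we need. An elementary
abelian $p$-subgroup of $G=\Sigma_n$ that acts freely on $\n$ is conjugate to
exactly one $D_j$. Whenever $j$ is fixed, we write
\[
D=D_j,\qquad s=k-j,\qquad r=p^sm .
\]
We identify $\rr$ with $\F_p^s\times\m$ and $\n$ with $D\times\rr$. Then
$C_G(D)=D^r\rtimes\Sigma_r$ and $N_G(D)=D^r\rtimes(\GL_j\times\Sigma_r)$.

\begin{proposition}[{\cite[Proposition 6.2]{ADL}}]\label{prop:contractible}
If a $p$-subgroup $H\subseteq G$ is not conjugate to any $D_j$, then
$\Pcal_n^H$ is contractible.
\end{proposition}

The definition of $B_{j,r}$ makes sense even if $p$ divides $r$. This poset is
the proper part of the product of the subspace lattice of $D$ and the
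partition lattice of $\rr$. Thus $B_{j,1}=B_j$ and $B_{0,r}=\Pcal_r$, and in
the remaining cases there is an equivariant homeomorphism \cite{Walker}
\begin{equation}\label{eq:product}
B_{j,r}^\diamond\cong S^1\wedge B_j^\diamond\wedge\Pcal_r^\diamond .
\end{equation}
In all cases the reduced homology of $B_{j,r}^\diamond$ is
$\St_j\otimes\Lambda_r$, in degree $j+r-2$.

The next result is due to Arone and Brantner \cite{AB}. We give a proof
because we need to know that the isomorphism is induced by inclusion.

\begin{proposition}\label{prop:fixedP}
The inclusion $B_{j,r}\subseteq\Pcal_n^D$ induces a homology isomorphism
\[
N_G(D)_+\wedge_{\Aff_j\times\Sigma_r}B_{j,r}^\diamond\longrightarrow
(\Pcal_n^\diamond)^D .
\]
\end{proposition}

\begin{proof}
If $j=0$ or $r=1$, the map is a homeomorphism. Otherwise let $x$ be the
partition into $D$-orbits. By a theorem of Bj\"orner and Walker \cite{BW},
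deleting the complements of an element from the proper part of a finite
lattice leaves a contractible poset.

In the lattice of $D$-invariant partitions, a complement of $x$ consists of
the translates of a set of orbit representatives. These complements form an
antichain. The homology of $\Pcal_n^D$ is therefore the direct sum of the
local homology groups at the complements. The group $N_G(D)$ permutes the
complements transitively, and the stabilizer of
$\lambda=\{\{d\}\times\rr\}_{d\in D}$ is $\Aff_j\times\Sigma_r$.

The subposet $B_{j,r}$ contains $x$ and every element of $\Pcal_n^D$
comparable with $\lambda$, and $\lambda$ is the only complement of $x$ in
$B_{j,r}$. So the homology of $B_{j,r}$ maps isomorphically onto the summand
at $\lambda$.
\end{proof}

The same argument, applied to the element $D$ of the subspace lattice of
$\Delta$, gives a classical fact. If $\GL_{j,s}$ is the stabilizer of $D$ in
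$\GL_k$, then
\begin{equation}\label{eq:parabolic}
\St_k|_{\GL_{j,s}}\cong
\Ind_{\GL_j\times\GL_s}^{\GL_{j,s}}(\St_j\otimes\St_s).
\end{equation}
The case $s=1$ defines the inclusion $\St_j\to\St_{j+1}$ used in
Corollary~\ref{cor:even}.

Recall that $\St_k$ is a projective $R\GL_k$-module of rank $p^{\binom k2}$
and is absolutely irreducible over $\mathbb{Q}$. The module $\Lambda_m$ is
free over $R\Sigma_{m-1}$ (see \cite{AB}), so it is projective over
$R\Sigma_m$ because $p\nmid m$. Since $\tC_*(E\Lbar_+\wedge B^\diamond)$ is a
bounded below complex of free $R\Lbar$-modules, there is a chain homotopy
equivalence over $R\Lbar$
\begin{equation}\label{eq:projective}
\tC_*(E\Lbar_+\wedge B^\diamond)\simeq(\St_k\otimes\Lambda_m)[k+m-2].
\end{equation}

\section{Fixed point spaces of the model}\label{sec:fixedX}

We now show that the fixed point spaces of $X_n$ have the same homological
degrees and Brauer characters as those of $\Pcal_n^\diamond$. We begin with
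$\Ncal$. A box $A\times I$ is $D$-invariant exactly when $A$ is, so
\begin{equation}\label{eq:Nfixed}
\Ncal_{k,m}^D\cong\Ncal_{s,m}.
\end{equation}
In particular, $\Ncal^\Delta$ is empty.

Let $\Acal_s$ be the poset of nonempty proper affine subspaces of $\F_p^s$. It
is the proper part of a geometric lattice. The only reduced homology group of
$\Acal_s^\diamond$ is $\Theta_s=\tH_s(\Acal_s^\diamond)$, which is free of
rank $\prod_{i=1}^s(p^i-1)$; see \cite{Lusztig}. Put $\nu(s)=p^sm-s-m$.

\begin{lemma}\label{lem:alexander}
The reduced homology of $\Ncal_{s,m}^\diamond$ is concentrated in degree
$\nu(s)$. As a module over $\Aff_s\times\Sigma_m\subseteq\Sigma_r$, it is
$\Theta_s^*\otimes\sgn_m\otimes\sgn_r$.
\end{lemma}

\begin{proof}
The poset of nonempty proper subsets of $\rr$ is a sphere of dimension $r-2$
with orientation character $\sgn_r$. Its elements are divided between
$\Ncal_{s,m}$ and the poset $\Qcal$ of proper boxes. By
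\cite[Proposition 1.9]{Quillen}, $\Qcal$ is equivariantly homeomorphic to the
join of $\Acal_s$ with the sphere of nonempty proper subsets of $\m$. So its
reduced homology is $\Theta_s\otimes\sgn_m$, in degree $s+m-2$. The lemma
follows by Alexander duality.
\end{proof}

Let $\Sing_s\subseteq\Ncal_{s,m}^\diamond$ be the union of the basepoint and
the fixed sets of the nontrivial subgroups of $\F_p^s$. Let
$F_s=\Ncal_{s,m}^\diamond/\Sing_s$. We call the case $(p,s,m)=(2,1,1)$
\emph{exceptional}. In that case $\Ncal_{s,m}$ is empty and $F_s$ is a point.

\begin{lemma}\label{lem:singular}
We have $\tH_t(F_s;\F_p)=0$ for $t>\nu(s)$. Outside the exceptional case,
$\tH_t(\Sing_s;\F_p)=0$ for $t\ge\nu(s)$.
\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=0$ and the exceptional case are clear.
The difference $\nu(s)-\nu(s-1)=p^{s-1}(p-1)m-1$ is nonnegative, and it is
zero only in the exceptional case. Filter $\Sing_s$ by the order of the
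isotropy group in $\F_p^s$. By \eqref{eq:Nfixed}, the quotients are wedges of
spaces $F_{s'}$ with $s'<s$. This proves the second assertion. The first
follows from it by Lemma~\ref{lem:alexander} and the exact sequence of the
pair.
\end{proof}

We turn to $X=X_n$. Away from the basepoint, all of its isotropy groups are
conjugate to subgroups of $\Delta$. Let $X^{>D}\subseteq X^D$ consist of the
basepoint and the points whose isotropy group strictly contains $D$, and put
$L_D=L\cap N_G(D)$. Since $L$ is transitive on the rank $j$ subgroups of
$\Delta$, the group $N_G(D)$ is transitive on the cosets $gL$ with
$g^{-1}Dg\subseteq\Delta$. Therefore
\begin{equation}\label{eq:Xfixed}
X^D=N_G(D)_+\wedge_{L_D}
\left(E\Lbar_+\wedge B^\diamond\wedge\Ncal_{s,m}^\diamond\right),
\end{equation}
where $L_D$ acts on $\Ncal_{s,m}$ through its quotient
$\Aff_s\times\Sigma_m$. The subspace $X^{>D}$ is obtained by replacing
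$\Ncal_{s,m}^\diamond$ with $\Sing_s$.

Define two complexes of $R\Sigma_r$-modules, which depend only on $r$ and $p$:
\begin{align*}
C_r&=\Ind_{\Aff_s\times\Sigma_m}^{\Sigma_r}
\left(\St_s\otimes\Lambda_m\otimes\tC_*(\Ncal_{s,m}^\diamond)\right)[s+m-2],\\
K_r&=\Ind_{\Aff_s\times\Sigma_m}^{\Sigma_r}
\left(\St_s\otimes\Lambda_m\otimes\tC_*(F_s)\right)[s+m-2].
\end{align*}

\begin{lemma}\label{lem:chains}
There are chain homotopy equivalences over $RN_G(D)$
\begin{align*}
\tC_*(X^D)&\simeq
\Ind_{\Aff_j\times\Sigma_r}^{N_G(D)}(\St_j\otimes C_r)[j],\\
\tC_*(X^D/X^{>D})&\simeq
\Ind_{\Aff_j\times\Sigma_r}^{N_G(D)}(\St_j\otimes K_r)[j].
\end{align*}
Moreover, $K_r$ is a finite complex of finitely generated projective
$R\Sigma_r$-modules, and it is homotopy equivalent to one that vanishes above
degree $r-2$.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:projective} into the chains of \eqref{eq:Xfixed}. By
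\eqref{eq:parabolic}, the $L_D$-module $\St_k\otimes\Lambda_m$ is induced from
the module $\St_j\otimes\St_s\otimes\Lambda_m$ over
$\Aff_j\times\Aff_s\times\Sigma_m$. The two equivalences follow from the
projection formula and transitivity of induction.

The group $\F_p^s$ freely permutes the cells of $F_s$ other than the
basepoint, and $\St_s\otimes\Lambda_m$ is projective over
$\GL_s\times\Sigma_m$. So $K_r$ consists of projective modules. By
Lemma~\ref{lem:singular}, its mod $p$ homology vanishes above degree
$\nu(s)+s+m-2=r-2$. If the top term lies above this degree, the differential
leaving it is injective modulo $p$. It is then split over $R$, and hence over
$R\Sigma_r$ because the top term is projective. We may cancel that term and
repeat.
\end{proof}

The choice of $\Ncal$ is justified by the following calculation.

\begin{proposition}\label{prop:character}
The reduced homology modules of $X^D$ and $(\Pcal_n^\diamond)^D$ are $R$-free
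and concentrated in degree $j+r-2$. Every $p$-regular element of $N_G(D)$ has
the same trace on both.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alexander}, the homology of $C_r$ is a free $R$-module $H_r$
in degree $r-2$, and
\begin{equation}\label{eq:Hr}
H_r\otimes\sgn_r\cong\Ind_{\Aff_s\times\Sigma_m}^{\Sigma_r}
\left(\St_s\otimes\Theta_s^*\otimes(\Lambda_m\otimes\sgn_m)\right).
\end{equation}
By Proposition~\ref{prop:fixedP} and Lemma~\ref{lem:chains}, it suffices to
show that $H_r\otimes\sgn_r$ and $\Lambda_r\otimes\sgn_r$ have the same traces
at $p$-regular elements of $\Sigma_r$.

Say that a permutation has \emph{type $d$} if all its cycles have length $d$,
and let $z(r,d)=d^{r/d}(r/d)!$ be the order of its centralizer in $\Sigma_r$.
By Stanley \cite{Stanley}, the character of $\Lambda_r\otimes\sgn_r$ is
$\mu(d)z(r,d)/r$ on elements of type $d$, where $\mu$ is the M\"obius
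function, and is zero elsewhere. If the element is $p$-regular, then $d$
divides $m$.

Now let $a\in\Aff_s$ be $p$-regular with $a\ne1$. Averaging an orbit shows
that every $a$-invariant affine subspace $A$ contains a fixed point of $a$.
The fixed set $A_0$ of $a$ is thus a nonempty proper affine subspace, and the
inclusions $A\supseteq A\cap A_0\subseteq A_0$ contract $\Acal_s^a$. By the
Lefschetz formula, $a$ has trace zero on $\Theta_s$. The identity has trace
\[
p^{\binom s2}\prod_{i=1}^s(p^i-1)=|\GL_s|
\]
on $\St_s\otimes\Theta_s^*$.

So the only $p$-regular elements that contribute to the induced character
\eqref{eq:Hr} are the pairs $(1,u)$ with $u\in\Sigma_m$ of some type $d$. For
each $d\mid m$ there are $m!/z(m,d)$ of them, and they have type $d$ in
$\Sigma_r$. The induced character therefore vanishes on all other $p$-regular
classes, and on type $d$ it equals
\[
\frac{z(r,d)}{p^s\,|\GL_s|\,m!}\cdot\frac{m!}{z(m,d)}\cdot
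|\GL_s|\,\frac{\mu(d)z(m,d)}{m}=\frac{\mu(d)z(r,d)}{r}.\qedhere
\]
\end{proof}

We also need to know that $X$ behaves like a finite complex.

\begin{lemma}\label{lem:finite}
The projection $X\to G_+\wedge_L(B^\diamond\wedge\Ncal^\diamond)$ is a
$p$-equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $(B^\diamond)^H$ is contractible for each
$p$-subgroup $H\subseteq L$ not contained in $\Delta$. If $H$ has nontrivial
image in $\GL_k$, then $B_k^H$ is contracted by
$U\supseteq U^H\subseteq\Delta^H$, where fixed points are taken for the linear
action. Otherwise $H$ has nontrivial image in $\Sigma_m$. Since $p\nmid m$,
Proposition~\ref{prop:contractible} then shows that $\Pcal_m^H$ is
contractible. In both cases we conclude by \eqref{eq:product}.
\end{proof}

\section{Extending the approximation}\label{sec:construct}

Let $X^{(j)}\subseteq X$ consist of the basepoint and the points whose
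isotropy group has order at least $p^j$. Then $X^{(0)}=X$, and $X^{(k)}=X_n'$
because $\Ncal^\Delta$ is empty. Put
\[
Z=S^2\wedge X,\qquad Z^{(j)}=S^2\wedge X^{(j)},\qquad
Y=S^2_{(p)}\wedge\Pcal_n^\diamond ,
\]
using a finite-dimensional CW model for $S^2_{(p)}$. Each fixed point space of
$Y$ is simply connected with $p$-local homology, so its homotopy groups are
$R$-modules. We use equivariant obstruction theory as in \cite[II.3]{tD}.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
By downward induction on $j$, we extend the given map on $Z^{(k)}$ to a map
$f\colon Z^{(j)}\to Y$ such that $Z^H\to Y^H$ is a homology isomorphism for
all $p$-subgroups $H$ of order at least $p^j$. If $H$ is not conjugate to any
$D_i$, then $Z^H$ is a point and $Y^H$ is contractible by
Proposition~\ref{prop:contractible}. So only $H=D_j$ needs attention at stage
$j$. The case $j=k$ follows from Proposition~\ref{prop:fixedP} and
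\eqref{eq:Xfixed}.

Let $j<k$, and suppose that $f$ has been constructed on $Z^{(j+1)}$. Put
\[
W=N_G(D)/D,\qquad h=j+r,\qquad U=\tH_h(Z^D),\qquad V=\tH_h(Y^D).
\]
The space $Z^{(j)}$ is obtained from $Z^{(j+1)}$ by attaching cells of type
$G/D$. Extending $f$ over them amounts to extending the $W$-map
$Z^{>D}\to Y^D$ over the relatively free $W$-complex $(Z^D,Z^{>D})$.

\emph{Step 1: an extension exists.} By Proposition~\ref{prop:character} and
the Hurewicz theorem, $Y^D$ is $(h-1)$-connected and $\pi_hY^D=V$. By
Lemma~\ref{lem:chains}, the chain complex of $(Z^D,Z^{>D})$ is homotopy
equivalent to a complex of $RW$-modules that vanishes above degree $h$. Hence
\begin{equation}\label{eq:obstruction}
H_W^{t+1}(Z^D,Z^{>D};\pi_tY^D)=0\quad\text{for all }t .
\end{equation}
So there is an extension $g\colon Z^D\to Y^D$. Let $\phi\colon U\to V$ be the
induced map.

\emph{Step 2: Lemma~\ref{lem:correct} applies to $\phi$.} Hypothesis (1) is
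Proposition~\ref{prop:character}. For (2), let $P$ be a Sylow $p$-subgroup of
$W$. For a pointed $P$-complex $A$, let $\sigma A$ be the union of the
basepoint and the fixed sets of the nontrivial subgroups of $P$. The inductive
hypothesis and the Mayer--Vietoris sequence show that
$\sigma(Z^D)\to\sigma(Y^D)$ is a homology isomorphism.

If $A$ is finite-dimensional, then $\sigma A\to A$ induces an isomorphism on
the mod $p$ homology of Borel constructions in large degrees. This applies to
$Y^D$, and by Lemma~\ref{lem:finite} the conclusion also holds for $Z^D$. Thus
$g$ induces an isomorphism on the reduced mod $p$ homology of the
$P$-Borel constructions in large degrees. In degree $t+h$, this map is
$H_t(P;U/p)\to H_t(P;V/p)$.

\emph{Step 3: the extension can be corrected.} In the exceptional case, $L_D$
and $N_G(D)$ both have order $2^{2j+1}|\GL_j|$, so they are equal. Then
$U=\St_k$ by \eqref{eq:Xfixed}, and $\Delta/D$ acts trivially on it. By
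Lemma~\ref{lem:correct}, $\phi$ is an isomorphism, and no correction is
needed.

In every other case, take $\psi$ as in Lemma~\ref{lem:correct}.
Nonequivariantly, $Z^{>D}$ is equivalent to a finite wedge of copies of
$S^2\wedge B^\diamond\wedge\Sing_s$. By Lemma~\ref{lem:singular}, its mod $p$
homology vanishes in degrees at least $k+m+\nu(s)=h$. Therefore
$\tH^h(Z^{>D};V)=0$, and the map of nonequivariant cohomology groups
\[
H^h(Z^D,Z^{>D};V)\longrightarrow\tH^h(Z^D;V)=\Hom_R(U,V)
\]
is onto. Choose a relative cellular cocycle $c_0$ that maps to $\psi$. Then
$c=\sum_{w\in W}wc_0w^{-1}$ is an equivariant relative cocycle.

Alter $g$ on the relative $h$-cells, with difference cochain $c$. Since $c$ is
a cocycle, the altered map extends over the $(h+1)$-cells. By
\eqref{eq:obstruction}, it extends over all of $Z^D$ without further change on
the relative $h$-skeleton. On $\tH_h$, the new map induces
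$\phi+\sum_ww\psi w^{-1}$, which is an isomorphism. This completes the
induction.
\end{proof}

\section{The Bredon homology calculations}\label{sec:results}

We deduce Theorems~\ref{thm:main} and~\ref{thm:all} from one statement that
allows an auxiliary group.

\begin{proposition}\label{prop:general}
Let $\Gamma$ be a finite group, let $A$ be a pointed $\Gamma$-CW complex, and
let $M$ be a Mackey functor for $\Gamma\times\Sigma_n$ that satisfies
\textup{(P)}. Then
\[
\tH_i^{\Gamma\times\Sigma_n}(A\wedge\Pcal_n^\diamond;M)\cong
(\St_k\otimes\Lambda_m)\otimes_{\Lbar}
\tH_{i-k-m+2}^{\Gamma\times\Delta}(A\wedge\Ncal^\diamond;M),
\]
and similarly for cohomology, with $\Hom$ in place of the tensor product.
\end{proposition}

\begin{proof}
The map $A\wedge f$ is a $p$-equivalence of $(\Gamma\times\Sigma_n)$-spaces,
and so is the localization of the suspension coordinates. By
Lemma~\ref{lem:invariance}, we may replace $\Pcal_n^\diamond$ with $X$.

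Write $G'=\Gamma\times\Sigma_n$. If $T$ is a free $\Lbar$-set and $T'$ is a
$(\Gamma\times L)$-set, there is a natural isomorphism
\[
M\left(G'\times_{\Gamma\times L}(T\times T')\right)\cong
R[T]\otimes_{\Lbar}M\left(G'\times_{\Gamma\times\Delta}T'\right).
\]
Hence the reduced Bredon chain complex of $A\wedge X$ is
\[
\tC_*(E\Lbar_+\wedge B^\diamond)\otimes_{\Lbar}
\tC_*^{\Gamma\times\Delta}(A\wedge\Ncal^\diamond;M).
\]
Apply \eqref{eq:projective}. Since $\St_k\otimes\Lambda_m$ is projective,
tensoring with it commutes with homology. For cohomology, the cochain complex
is the corresponding $\Hom_{\Lbar}$ complex, and the same reasoning applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isomorphisms are the case $\Gamma=1$, $A=S^0$ of the proposition. Since
$f$ extends $\alpha$, they identify the map induced by $\alpha$ with the map
induced by $S^0\to\Ncal^\diamond$. The cofiber of the latter is
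$S^1\wedge\Ncal_+$, so the last assertion follows from the long exact
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Applying \eqref{eq:TW} to simplices gives
\[
\tH_*^{G}(\Pcal_n^\diamond;M)\cong\bigoplus_J
\tH_*^{N_G(J)/J}\left((\Pcal_n^\diamond)^J;M_J\right).
\]
We use two results of Arone and Brantner, both stated in \cite[\S1]{AB}.
First, if the orbits of $J$ on $\n$ are not all isomorphic, then $\Pcal_n^J$
is $N_G(J)/J$-equivariantly contractible. Such subgroups contribute nothing.

Any other $J\ne1$ is conjugate to a diagonally embedded transitive subgroup of
$\Sigma_d$, for a unique $d>1$, and this subgroup of $\Sigma_d$ is unique up
to conjugacy. If $d=n$, its contribution already has the stated form, with
$a=0$ and $b=1$. If $d<n$, the second result is an equivariant equivalence
\[
\Pcal_n^J\simeq\left(N_G(J)/J\right)_+\wedge_{W_J\times\Sigma_{n/d}}
\left((\Pcal_d^\diamond)^J\wedge\Pcal_{n/d}^\diamond\right).
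\]
Suspend it, and apply Proposition~\ref{prop:general} to $\Pcal_{n/d}$ with
$\Gamma=W_J$ and $A=S^1\wedge(\Pcal_d^\diamond)^J$. The proof for cohomology
is identical.
\end{proof}

\begin{remark}\label{rem:sharp}
For any $H\subseteq\Sigma_n$, the assignment $T\mapsto R[T^H]$ is a Mackey
functor, and the corresponding Bredon homology of $\Pcal_n^\diamond$ is
$\tH_*((\Pcal_n^\diamond)^H)$. If $H$ is transitive, then $\Pcal_n^H$ is the
poset of subgroups strictly between a point stabilizer and $H$, and every open
interval in the subgroup lattice of a finite group arises in this way. A
formula valid for all Mackey functors must therefore contain the homology of
all these intervals. Taking $H=\Sigma_n$ with $n\ge3$ gives homology $R$ in
degree $0$, while the right side in Theorem~\ref{thm:main} vanishes. So that
theorem fails without (P).
\end{remark}

\section{Coefficients that satisfy the centralizer condition}
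\label{sec:centralizer}

In this section we prove Corollary~\ref{cor:even} and recover the theorem of
\cite{ADL}. We use the filtration of $X$ by the subspaces $X^{(j)}$, with
$X^{(k+1)}$ a point. By Lemma~\ref{lem:chains}, the Bredon chains of
$X^{(j)}/X^{(j+1)}$ with coefficients in a covariant system $\gamma$ of
$R$-modules are naturally equivalent to
\begin{equation}\label{eq:layer}
(\St_j\otimes K_r)\otimes_{\GL_j\times\Sigma_r}\gamma(G/D_j)\,[j].
\end{equation}
There is a corresponding $\Hom$ complex for cochains. Note that $K_1=R[-1]$.

\begin{lemma}\label{lem:kappa}
Let $r=p^sm\ge2$. The complex $K_r\otimes_{\Sigma_r}R$ is equivalent to
$R[2s+m-2]$ if $p$ is odd and $m\le2$, and it is contractible otherwise. If
$p$ is odd, then $K_r\otimes_{\Sigma_r}\sgn$ is contractible.
\end{lemma}

\begin{proof}
These are finite complexes of free $R$-modules, so it suffices to find their
homology. We take $r=n$ and use induction on $n$. Let $\chi$ be the trivial
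character or, for odd $p$, the sign character. The Mackey functor
$T\mapsto R[T]\otimes_G\chi$ satisfies (P), because the composite
$R[T]\to R[G/P\times T]\to R[T]$ is multiplication by $[G:P]$. So the
complexes \eqref{eq:layer}, with $\gamma(G/D_j)=\chi$, are the filtration
quotients of a complex with the same homology as
$\tC_*(\Pcal_n^\diamond)\otimes_G\chi$. The quotients with $j\ge2$ vanish,
since the projective module $\St_j$ is rationally irreducible of rank greater
than one.

Suppose that $\chi=\sgn$. Every simplex of $\Pcal_n^\diamond$ is fixed by a
transposition, so the total complex is acyclic. The quotient with $j=1$, if
present, is acyclic too. For $n>p$ this holds by induction, and for $n=p$ it
holds because a generator of $\GL_1$ is an odd permutation. So the quotient
with $j=0$ is acyclic.

Suppose that $\chi$ is trivial, and write $\kappa_n=K_n\otimes_{\Sigma_n}R$.
The quotients are $\kappa_n$ and, if $p\mid n$, the subcomplex
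$\kappa_{n/p}[1]$. For $n\ge3$ the total complex is acyclic, by Kozlov's
theorem that $\Pcal_n/\Sigma_n$ is contractible \cite{Kozlov}. So for $n\ge3$
we have $\kappa_n\simeq\kappa_{n/p}[2]$ if $p\mid n$, and $\kappa_n\simeq0$ if
not. Directly from the definition, $\kappa_1=R[-1]$, while $\kappa_2=R[0]$ for
odd $p$ and $\kappa_2=0$ for $p=2$. The lemma follows.
\end{proof}

Now let $M$ satisfy (P) and (C), and suppose that $r\ge2$. The even
permutations in $\Sigma_r$ lie in the identity component of a subgroup
$\GL_r\mathbb{R}\subseteq C_{\GL_n\mathbb{R}}(D)$. So $\Sigma_r$ acts on
$M(G/D)$ through $\{\pm1\}$.

If $p=2$, then $K_r\otimes_{\Sigma_r}R[\pm1]$ is a finite complex of
projectives over the local group ring $R[\pm1]$. By Lemma~\ref{lem:kappa}, it
becomes acyclic over the residue field, so it is contractible. Thus
\eqref{eq:layer} and its cochain analogue are acyclic whenever $r\ge2$. This
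is the theorem of \cite{ADL} at $p=2$: the groups vanish if $m>1$, and
$\alpha$ induces an isomorphism if $m=1$.

\begin{proof}[Proof of Corollary~\ref{cor:even}]
The component group of $C_{\GL_n\mathbb{R}}(D)$ is a $2$-group
\cite[Lemma 9.5]{ADL}, so $D^r$ acts trivially on $M(G/D)$. Hence $M(G/D_j)$
is the sum of $M_j^+$ and a module on which $\Sigma_r$ acts by the sign, the
latter being zero if $r=1$. Apply Lemma~\ref{lem:kappa}. If $m\ge3$, every
filtration quotient is acyclic, for chains and for cochains. If $m\le2$, the
quotient \eqref{eq:layer} has the single homology group
$\St_j\otimes_{\GL_j}M_j^+$, in degree $2k-j+m-2$. The connecting maps
therefore form a complex that has the stated terms and computes the homology.

It remains to identify the differentials. Let $\mathcal{I}$ be the category of
the groups $D_0,\dots,D_k$ and their injective homomorphisms. The set of
$G$-maps $G/D_i\to G/D_j$, modulo $C_G(D_i)$, is $\Inj(D_i,D_j)$. So a functor
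on $\mathcal{I}$ is the same as a coefficient system on these orbits with
trivial centralizer actions. The modules $M_j^+$ form such a subsystem of $M$,
and its inclusion induces an isomorphism of the complexes just constructed. We
may therefore work with functors $\gamma$ on $\mathcal{I}$, for which we have
a natural complex with terms $\St_i\otimes_{\GL_i}\gamma(D_i)$.

Fix $j<k$ and take $\gamma=R[\Inj(D_j,-)]$. By \eqref{eq:parabolic}, the
$i$-th term is $\St_j\otimes(\St_{i-j})_{\GL_{i-j}}$ for $i\ge j$, and is zero
for $i<j$. So only the terms $i=j$ and $i=j+1$ are nonzero. Both are $\St_j$,
and the map $\partial$ between them described in the corollary is an
isomorphism.

The Bredon chains of $X$ for this $\gamma$ are the $C_G(D)$-coinvariants of
$\tC_*(X^D)$. By Lemma~\ref{lem:chains}, they are equivalent to
$\St_j\otimes(C_r)_{\Sigma_r}[j]$. The complex $(C_r)_{\Sigma_r}$ computes the
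reduced homology of $X_r/\Sigma_r$, which is that of
$\Pcal_r^\diamond/\Sigma_r$, and this vanishes because $r\ge p\ge3$. So the
differential leaving the $j$-th term is an isomorphism. By naturality it
commutes with the automorphisms of $\gamma$, which include $\GL_j$. As the
endomorphism ring of $\St_j$ is $R$, the differential is $u\partial$ for a
unit $u\in R$. By the Yoneda lemma it is $u\partial$ for every $\gamma$.
Rescaling the terms removes the units.
\end{proof}

If (I) also holds, then $M_j^+=0$ for $r\ge2$, because a transposition in
$\Sigma_r$ is an odd involution of $\n$. All the quotients with $r\ge2$ are
then acyclic, for chains and for cochains, and we obtain the theorem of
\cite{ADL} at odd primes.

\section{Examples}\label{sec:examples}

We close with two consequences of Theorem~\ref{thm:space} for the underlying
space. Let $\Lie(n)$ be the multilinear part of the free Lie algebra over $R$
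on $n$ generators. It is isomorphic to $\Lambda_n^*\otimes\sgn_n$
\cite{Robinson}. Over $\mathbb{C}$, Klyachko \cite{Klyachko} showed that it is
induced from a cyclic group of order $n$. Here is a $p$-local counterpart.

\begin{corollary}\label{cor:lie}
There is an isomorphism of $R\Sigma_n$-modules
\[
\Lie(n)\cong\Ind_{\Aff_k\times\Sigma_m}^{\Sigma_n}
\left(\St_k\otimes\Theta_k\otimes\Lie(m)\right).
\]
Over an algebraically closed field of characteristic $p$, every indecomposable
summand of $\Lie(n)$ has some $D_j$ as a vertex and has endo-permutation
sources. At least one summand has vertex $\Delta$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:space} gives $\Lambda_n\cong H_n$. Dualize \eqref{eq:Hr} and
use the self-duality of $\St_k$ to obtain the isomorphism.

Now work over the field. Since $\St_k\otimes\Lie(m)$ is projective over
$\Lbar$, each indecomposable summand of $\Lie(n)$ is a summand of
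$\Ind_\Delta^{\Sigma_n}\Theta_k$. So it has a vertex in $\Delta$, and a source
that is a summand of a restriction of $\Theta_k$. The fixed point spaces
$\Acal_k^{D_j}\cong\Acal_{k-j}$ each have reduced homology in one degree. By a
theorem of Yal\c{c}\i n \cite{Yalcin}, the reduced homology of a finite
complex with an action of a $p$-group and this property is an endo-permutation
module. Thus $\Theta_k$ is an endo-permutation module over $\Delta$, and so
are the summands of its restrictions.

Finally, $\Theta_k$ is a summand of the restriction of $\Lie(n)$ to $\Delta$.
Its dimension is prime to $p$, so it has a summand with vertex $\Delta$.
\end{proof}

For $n=8$ and $n=9$, the vertices and sources were found by computer in
\cite{BDEM}, where it is asked whether the same pattern holds for all prime
powers. Corollary~\ref{cor:lie} confirms that the vertices are elementary
abelian and the sources are endo-permutation modules. We do not address the
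separate question there of whether the projective-free part of $\Lie(p^k)$ is
indecomposable.

Next, let $\DD$ denote Spanier--Whitehead duality. The $n$-th Goodwillie
derivative of the identity functor of pointed spaces is
$\partial_n=\DD(S^1\wedge\Pcal_n^\diamond)$; see \cite{AD}.

\begin{corollary}\label{cor:layers}
For every spectrum $E$, there is a natural $p$-local equivalence
\[
(\partial_n\wedge E^{\wedge n})_{h\Sigma_n}\simeq
\Sigma^{-1}\left(\DD(B^\diamond\wedge\Ncal^\diamond)\wedge
E^{\wedge n}\right)_{hL}.
\]
If $n=p^k$, then $p$-locally
\[
\left(\partial_n\wedge(\Sigma E)^{\wedge n}\right)_{h\Sigma_n}\simeq
\left(\DD B_k^\diamond\wedge
(\Acal_k^\diamond\wedge E^{\wedge n})_{h\Delta}\right)_{h\GL_k}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:space}, the suspension spectrum of $\Pcal_n^\diamond$ is
$p$-locally induced from $B^\diamond\wedge\Ncal^\diamond$, as a spectrum with
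an action of $\Sigma_n$. Duality commutes with induction for finite groups,
which gives the first equivalence.

Let $m=1$, and let $\bar\rho$ be the reduced permutation representation of
$\Sigma_n$. The sphere of nonempty proper subsets of $\n$ is a subcomplex of
the join $\Ncal*\Acal_k$. This gives an $L$-map
$S^{\bar\rho}\to\Ncal^\diamond\wedge\Acal_k^\diamond$, which is an Alexander
duality map. Hence
$\DD\Ncal^\diamond\simeq S^{-\bar\rho}\wedge\Acal_k^\diamond$. The second
equivalence follows because
$(\Sigma E)^{\wedge n}=S^1\wedge S^{\bar\rho}\wedge E^{\wedge n}$ and $\Delta$
acts trivially on $B_k$.
\end{proof}

As in \cite{AD}, the last spectrum in Corollary~\ref{cor:layers} is the
$(k-1)$-fold desuspension of the Steinberg summand of
$(\Acal_k^\diamond\wedge E^{\wedge n})_{h\Delta}$.

\end{document}
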